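\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Divergence of the $\e$-Expansion]{Divergence of the $\e$-Expansion in Hierarchical Models, and Lipatov's Formula for Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wilson--Fisher $\e$-expansions of the critical exponents $\nu$ and $\omega$ diverge in the hierarchical ($p$-adic) $\phi^4$ model. This holds for every branching number, and includes Dyson's model. We determine the exact asymptotics of the coefficients, for these exponents and for all the higher even eigenvalues of the renormalization group. They alternate in sign and grow factorially, with an explicit instanton action and an explicit power of the order, in the form predicted in 1977. As far as we know, this is the first proof that the $\e$-expansion of a critical exponent of a scalar $\phi^4$ model diverges.
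\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to determine the behavior at large orders of the $\e$-expansion in hierarchical models. In 1972, Wilson and Fisher proposed to compute critical exponents as power series in the distance $\e$ to the upper critical dimension \cite{WF}. Five years later, Lipatov argued that the high orders of perturbation theory are governed by an instanton \cite{Lip}. Br\'ezin, Le Guillou and Zinn-Justin then deduced, by a formal saddle point calculation, that the $k$-th coefficient of a critical exponent should behave like
\begin{equation}\label{BLZ}
C(-a)^k\,k^b\,k!,
\end{equation}
see \cite{BLZ}. This prediction is an input of the resummation methods by which numerical exponents are extracted from the series, see e.g. \cite{KP}.

The rigorous results on large orders that we know concern expansions in the coupling constant, in a fixed dimension. Jaffe proved divergence in two dimensions \cite{Jaffe}. Lipatov's rate of growth was established by Spencer on the lattice \cite{Spencer}, by Breen in two dimensions \cite{Breen}, and by Magnen and Rivasseau in three dimensions \cite{MR}. These results do not apply to the $\e$-expansion. There the coupling is itself a series in $\e$, determined by a fixed point equation, and substituting it may cancel the divergence. Such cancellations do occur, see Remark \ref{check}. For fermionic models the $\e$-expansion can even converge \cite{GMR}.

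The classical setting for a mathematical study of the $\e$-expansion is Dyson's hierarchical model \cite{Dyson}, which can also be viewed as a field theory over the $p$-adic numbers \cite{LM}, \cite{ACG}. Bleher and Sinai constructed its non-Gaussian fixed point \cite{BS}. Collet and Eckmann proved that the $\e$-expansion is asymptotic to the true exponents \cite{CE}. Together with Hirsbrunner, they studied its high orders numerically \cite{CEH}. To our knowledge, neither (\ref{BLZ}) nor the divergence of the series has been proved, in this or any other scalar $\phi^4$ model.

Take an integer $q\geq2$. The hierarchical renormalization map with branching number $q$ is
\begin{equation}\label{RG}
(\mathcal{R}f)(x)=\int_{\mathbb{R}}f\bigl(\lambda x+\sqrt{1-\lambda^2}\,\zeta\bigr)^q\,\frac{e^{-\zeta^2/2}}{\sqrt{2\pi}}\,d\zeta,\qquad q\lambda^4=e^{\e}.
\end{equation}
The even eigenvalues of its linearization at the Wilson--Fisher fixed point are formal series $\Lambda_j(\e)=q^{1-j/2}+O(\e)$. The first two, $\Lambda_1$ and $\Lambda_2$, give the correlation length exponent $\nu$ and the correction-to-scaling exponent $\omega$. Our main result, Theorem \ref{main}, gives the asymptotics of the coefficients of every $\Lambda_j$ with $j\geq1$. In particular, the coefficients of $\nu$ satisfy
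\begin{equation}\label{intro}
\nu_k=C\,(-1)^kA^{-k}\,\Gamma(k+3)\bigl(1+O(1/k)\bigr),\qquad A=\frac{9(q^2-1)}{4(q+\sqrt q+1)^2},
\end{equation}
with $C>0$. Those of $\omega$ satisfy the same formula with $\Gamma(k+4)$ and a negative constant.

The usual derivation of (\ref{BLZ}) continues the theory to negative coupling and evaluates an imaginary part. We proceed differently. We restrict the field to a real interval $[-r,r]$, and we solve the truncated fixed point equation for all complex $\e$ on a circle of radius proportional to $r^{-2}$. The kernel of (\ref{RG}) is symmetric with respect to the Gaussian measure. Because of this, the derivative of an eigenvalue with respect to $r$ is given by a boundary term. Integration in $r$ and $\e$ then gives a two-dimensional version of Lipatov's saddle point in the field and the coupling. The truncation has to reach the instanton without admitting configurations that lie beyond it, and this is arranged in Lemma \ref{cutoff}.

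Our argument uses the ultrametric structure in an essential way, and the problem for the Euclidean model remains open. We make no claim about Borel summability. Apart from standard facts of analysis, the proofs are self-contained.

Section \ref{basic} recalls the model and defines the $\e$-expansion. Section \ref{large} contains the proof of Theorem \ref{main}.

\section{Basic Ideas of the Hierarchical Renormalization Group}\label{basic}

This section collects the facts and conventions needed later. More background can be found in \cite{CE}, \cite{ACG}.

\subsection{The Mehler operator}

We set $\rho(x)=(2\pi)^{-1/2}e^{-x^2/2}$ and
\[
K_\lambda(x,y)=\frac{1}{\sqrt{2\pi(1-\lambda^2)}}\exp\Bigl(-\frac{(y-\lambda x)^2}{2(1-\lambda^2)}\Bigr),\qquad M_\lambda h(x)=\int_{\mathbb{R}}K_\lambda(x,y)h(y)\,dy.
\]
Here $\lambda$ is a complex number close to a point of $(0,1)$. The function $\rho(x)K_\lambda(x,y)$ is symmetric in $x$ and $y$. The monic Hermite polynomials $H_n$ form an orthogonal basis of $L^2(\rho)$, with $\int H_n^2\rho=n!$ and $M_\lambda H_n=\lambda^nH_n$. The coefficient of $H_n$ in $H_4H_n$ is $6n(n-1)$.

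\subsection{The renormalization map}

In a hierarchical lattice, every ball is the disjoint union of $q$ balls of the preceding level. For $\mathbb{Q}_p^d$ one has $q=p^d$. The Gaussian field is a sum of independent fluctuations, each of them constant on the balls of one level, and their amplitudes decrease by a factor $\lambda$ from one level to the next. If each ball has Boltzmann weight $f$, then integrating out one level produces the weight $\mathcal{R}f=M_\lambda(f^q)$, which is (\ref{RG}). Dyson's model, with interaction decaying like the power $-\alpha$ of the distance, corresponds to $q=2$ and $\e=(2\alpha-3)\log2$.

\subsection{The $\e$-expansion}

We fix $q$ and put $\lambda_0=q^{-1/4}$ and $\lambda=\lambda_0e^{\e/4}$. Then $M_\lambda$ acts on $\mathbb{C}[x^2][[\e]]$.

\begin{lemma}\label{formal}
(i) There is a unique $f=1+\e f_1+\e^2f_2+\cdots$ in $\mathbb{C}[x^2][[\e]]$ with $f_1\neq0$ and $f=M_\lambda(f^q)$.

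\noindent(ii) For each $j\geq0$, the operator $h\mapsto qM_\lambda(f^{q-1}h)$ on $\mathbb{C}[x^2][[\e]]$ has a unique eigenvalue $\Lambda_j=q^{1-j/2}+O(\e)$. Moreover, $\Lambda_2=1-\e+O(\e^2)$.
\end{lemma}

\begin{proof}
(i) The equation at order $\e^k$ expresses $(1-qM_{\lambda_0})f_k$ in terms of $f_1,\dots,f_{k-1}$. The operator $1-qM_{\lambda_0}$ is diagonal in the Hermite basis, and its kernel is $\mathbb{C}H_4$. Thus $f_k$ is determined except for its coefficient $c_k$ along $H_4$, and $f_1=c_1H_4$. The $H_4$-component of the equation at order $\e^2$ is $c_1+36(q-1)c_1^2=0$, so that $c_1=-1/(36(q-1))$. For $k\geq2$, the number $c_k$ enters the $H_4$-component at order $\e^{k+1}$ with the factor $1+72(q-1)c_1=-1$. Hence that component determines it.

(ii) The eigenvalues $q^{1-j/2}$ of $qM_{\lambda_0}$ on $\mathbb{C}[x^2]$ are simple, so the usual perturbative recursion applies. At first order, $\Lambda_2=1+\e+72(q-1)c_1\e+O(\e^2)$.
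\end{proof}

\begin{definition}
The series $\Lambda_j$ are the \emph{$\e$-expansions of the eigenvalues}. For a hierarchical lattice of dimension $d$, the \emph{$\e$-expansions of the exponents} $\nu$ and $\omega$ are
\[
\nu=\frac{\log q}{d\log\Lambda_1},\qquad\omega=-\frac{d\log\Lambda_2}{\log q}.
\]
\end{definition}

\section{Large Orders of the $\e$-Expansion}\label{large}

\begin{notation}
(i) We put $\kappa=\sqrt q$, $\mu=1/\lambda_0$ and $\sigma^2=1-\lambda_0^2$.

\noindent(ii) We denote by $W=W(X)$ the solution of $X=W-\kappa W^3$ vanishing at $0$. It is odd and holomorphic in the disc $\mathbb{D}=\{|X|<\frac23(3\kappa)^{-1/2}\}$, where $3\kappa|W|^2<1$.

\noindent(iii) The space of even holomorphic functions on $\mathbb{D}$ is denoted by $\cO$. For $h\in\cO$, $[W^n]h$ is its $n$-th Taylor coefficient in the local coordinate $W$.

\noindent(iv) The letters $c$ and $C$ stand for positive constants, which may change from line to line.
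\end{notation}

\subsection{Plan of the proof}

Lemmas \ref{classical} and \ref{cutoff} describe the instanton and construct the truncation. Lemma \ref{laplace} expands one step of the truncated map for fields as large as $|\e|^{-1/2}$. Proposition \ref{wkb} rewrites the $\e$-expansion in a form adapted to such fields. With the help of Lemma \ref{linear}, Proposition \ref{exact} turns these series into exact solutions of the truncated equations. Proposition \ref{derivative} computes the derivative of the truncated eigenvalue with respect to the truncation. The main theorem is obtained by integrating this derivative.

\subsection{The instanton}

We define
\begin{gather*}
U(X)=\tfrac14W^4-\tfrac\kappa2W^6,\qquad Y_0(X)=\lambda_0(W-W^3),\qquad\Phi(X)=\tfrac12X^2-(q+1)U(X),\\
\Psi(X,Y)=qU(Y)-\frac{(Y-\lambda_0X)^2}{2\sigma^2},\qquad\Delta(X)=\frac{1-3\kappa W^2}{1-3W^2},
\end{gather*}
and the constants
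\begin{equation}\label{constants}
W_*=(q+\kappa+1)^{-1/2},\quad X_*=(q+1)W_*^3,\quad S=\frac{(q+1)W_*^4}{4},\quad D=\frac{2(q+\kappa+1)}{(\kappa-1)^2}.
\end{equation}
Since $q+\kappa+1>3\kappa$, we have $X_*\in\mathbb{D}$ and $W(X_*)=W_*$. Notice that the constant in (\ref{intro}) is $A=9(q-1)S$.

\begin{lemma}\label{classical}
(i) The functions $W$, $U=\frac14X^4+\cdots$ and $Y_0$ have non-negative Taylor coefficients. We have $Y_0(\mathbb{D})\subset\mathbb{D}$ and $W\circ Y_0=\lambda_0W$. There is $\tau<1$ such that $|Y_0(X)|\leq\tau|X|$ for $|X|\leq X_*$.

\noindent(ii) At $Y=Y_0(X)$ we have $\Psi=U(X)$, $\partial_Y\Psi=0$ and $\partial_Y^2\Psi=-\Delta(X)/\sigma^2$. Moreover, $\re\Delta>0$ on $\mathbb{D}$.

\noindent(iii) The function $\Phi$ is strictly increasing on $[0,X_*]$, with $\Phi(X_*)=S$, $\Phi'(X_*)=0$ and $\Phi''(X_*)=-D$. If $X^2=X_*^2e^{i\theta}$ and $|\theta|\leq\pi$, then
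\begin{equation}\label{circle}
X_*^2\re\bigl(\Phi(X)/X^2\bigr)\geq S+c\theta^2.
\end{equation}

\noindent(iv) For $j\geq0$, the operator $h\mapsto q^{1-j/2}h-q\,h\circ Y_0$ on $\cO$ has kernel $\mathbb{C}W^{2j}$. Its range is $\{h;\ [W^{2j}]h=0\}$.
\end{lemma}

\begin{proof}
(i) The positivity follows from $W=X+\kappa W^3$, $U'=W^3$ and $Y_0=\lambda_0X+\lambda_0(\kappa-1)W^3$. Since $\kappa\lambda_0^2=1$, we also have $Y_0=\lambda_0W-\kappa(\lambda_0W)^3$. Thus $Y_0(X)<X$ for positive $X\in\mathbb{D}$, and $W\circ Y_0=\lambda_0W$. The bounds for complex $X$ follow from the positivity of the coefficients, with $\tau=Y_0(X_*)/X_*$.

(ii) We have $Y_0-\lambda_0X=\sigma^2W^3/\lambda_0=\sigma^2qU'(Y_0)$, which gives $\partial_Y\Psi=0$. The derivative of $\Psi(X,Y_0(X))$ is therefore $\lambda_0(Y_0-\lambda_0X)/\sigma^2=W^3=U'(X)$, which gives the critical value. From $U''=3W^2/(1-3\kappa W^2)$ and $\sigma^2q=q-\kappa$ we get $1-\sigma^2qU''(Y_0)=\Delta$. Finally, $|1-\Delta(X)|\leq1-\Delta(|X|)<1$ by (i).

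(iii) The first assertions follow from $\Phi'=W(1-W^2/W_*^2)$. For (\ref{circle}), write $\Phi/X^2=\frac12-(q+1)(\frac14X^2+\cdots)$, where the omitted coefficients are non-negative.

(iv) The operator multiplies $W^{2n}$ by $q^{1-j/2}-q^{1-n/2}$. This gives the kernel and one inclusion for the range. For the other inclusion, subtract a polynomial in $W$, so that $h$ vanishes to order $2j+2$. Then $\sum_{i\geq0}q^{ij/2}h\circ Y_0^{\circ i}$ converges locally uniformly by (i), and it provides a preimage after division by $q^{1-j/2}$.
\end{proof}

The action of two consecutive levels, with fields $X$ and $Y$, is the symmetric function
\[
\cE(X,Y)=\frac{X^2+Y^2-2\lambda_0XY}{2\sigma^2}-qU(X)-qU(Y)=\Phi(X)+U(X)-\Psi(X,Y).
\]
By Lemma \ref{classical}, $\cE(X,Y_0(X))=\Phi(X)$. Put $Q=[-X_*,X_*]^2$. For small $q$, the action falls below $S$ near two corners of $Q$, and these have to be removed.

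\begin{lemma}\label{cutoff}
There is a smooth function $\vartheta:\mathbb{R}^2\to[0,1]$, symmetric and even in each variable, such that:

\noindent(i) $\vartheta=1$ in a neighborhood of the graph $\{(X,Y_0(X));\ |X|\leq X_*\}$;

\noindent(ii) $\cE(X,Y)\geq\Phi(X)+c(Y-Y_0(X))^2$ on $Q\cap\operatorname{supp}\vartheta$;

\noindent(iii) $\cE\geq S+c$ on $Q\cap\operatorname{supp}\nabla\vartheta$.
\end{lemma}

\begin{proof}
We first work in the triangle $\mathcal{T}=\{0\leq Y\leq X\leq X_*\}$. Put $W=W(X)$, $V=W(Y)$ and $P(W,V)=\kappa(W^2+\mu WV+\mu^2V^2)$. Then $\sigma^2\partial_Y\cE=V-qV^3-\lambda_0(W-\kappa W^3)$. Factoring this expression and using symmetry, we get
\begin{align*}
\sigma^2\partial_Y\cE&=\lambda_0(\mu V-W)\bigl(1-P(W,V)\bigr),\\
\sigma^2\partial_X\cE&=\lambda_0(\mu W-V)\bigl(1-P(V,W)\bigr).
\end{align*}
The graph of $Y_0$ is $V=\lambda_0W$, and on it $P(W,V)=3\kappa W^2<1$. Since $P$ increases with $V$, the first formula shows that
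\begin{equation}\label{below}
\cE(X,Y)>\Phi(X)\quad\text{if }(X,Y)\in\mathcal{T},\ P(W,V)\leq1,\ Y\neq Y_0(X).
\end{equation}

We claim that $\cE>S$ at every point of $\mathcal{T}$ where $P(W,V)=1$. Follow the curve $P(W,V)=1$ from such a point, increasing $X$ up to $X_*$. Along it $V$ decreases and remains larger than $\lambda_0W$, so the curve stays in $\mathcal{T}$. On it $\partial_Y\cE=0$. Also $\partial_X\cE\leq0$, because
\[
P(V,W)-P(W,V)=\kappa(\mu^2-1)(W^2-V^2)\geq0.
\]
Hence $\cE$ does not increase along the curve. At the end point $\cE>\Phi(X_*)=S$ by (\ref{below}), which proves the claim.

Consequently, $\mathcal{T}\cap\{\cE\leq S\}$ is the union of two disjoint compact sets: $\mathcal{C}_0$, where $P(W,V)<1$, and $\mathcal{C}_1$, where $P(W,V)>1$. The part of the graph with $X\geq0$ lies in $\mathcal{C}_0$. Choose $\vartheta$ invariant under the symmetries of the square, equal to $1$ near $\mathcal{C}_0$ and to $0$ near $\mathcal{C}_1$. Then (i) holds.

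For $(X,Y)\in Q$, let $X'$ and $Y'$ be the larger and the smaller of $|X|$, $|Y|$. Then $\cE(X,Y)\geq\cE(X',Y')$, with equality only if $XY\geq0$. This gives (iii). On $\operatorname{supp}\vartheta$, either $\cE(X',Y')>S\geq\Phi(X)$, or $(X',Y')\in\mathcal{C}_0$ and $\cE(X',Y')\geq\Phi(X')\geq\Phi(X)$. Examining the cases of equality, we find that $\cE(X,Y)>\Phi(X)$ unless $Y=Y_0(X)$. Since $\partial_Y^2\cE>0$ on the graph, (ii) follows by compactness.
\end{proof}

\subsection{Some Laplace integrals}

A pair $(t,r)\in\mathbb{C}\times\mathbb{R}$ is called \emph{admissible} if $r$ is positive and sufficiently large, and
\[
|t|=X_*^2/r^2.
\]
We take $\e=st$, where $s\in\mathbb{C}$ is fixed for the moment. All the estimates below are for admissible pairs, and they are uniform in $\theta=\arg t$ and in $x,y\in[-r,r]$. We set $\vartheta_r(x,y)=\vartheta(X_*x/r,X_*y/r)$ and
\begin{gather*}
\cK h(x)=\int_{-r}^rK_\lambda(x,y)\vartheta_r(x,y)h(y)\,dy,\\
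G(x)=\exp\frac{U(\sqrt t\,x)}{t},\qquad F(x)=\exp\frac{U(\sqrt{|t|}\,x)}{|t|}.
\end{gather*}
Since $|\e|r^2$ is bounded, $|K_\lambda|\leq CK_{\lambda_0}$ on $[-r,r]^2$. Lemmas \ref{classical} and \ref{cutoff} then give
\begin{gather}
|K_\lambda(x,y)|\vartheta_r(x,y)F(y)^q\leq CF(x)e^{-c(y-y_x)^2},\label{kernel}\\
|G|\leq F,\qquad\rho(x)F(x)^{q+1}\leq Ce^{-cx^2},\label{tails}
\end{gather}
where $y_x=|t|^{-1/2}Y_0(|t|^{1/2}x)$ satisfies $|y_x|\leq\tau|x|$.

\begin{notation}
We put $\cA=\cO[[t]]$. For $b=\sum t^ib_i\in\cA$ we define the function $b^{[N]}(x)=\sum_{i<N}t^ib_i(\sqrt t\,x)$. We denote by $\widehat b\in\mathbb{C}[x^2][[t]]$ the series obtained by expanding $\sum t^ib_i(\sqrt t\,x)$ in powers of $t$. The map $b\mapsto\widehat b$ is an injective ring homomorphism. We also regard $G$ as an element of $\mathbb{C}[x^2][[t]]$.
\end{notation}

\begin{lemma}\label{laplace}
There are linear operators $\cD_i$ on $\cO$, entire in $s$ and real for real $s$, such that $\cD=\sum t^i\cD_i$ satisfies, for all $b\in\cA$ and all $N$,
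\begin{equation}\label{step}
\cK\bigl(G^qb^{[N]}\bigr)=G\,(\cD b)^{[N]}+O\bigl(|t|^NF\bigr).
\end{equation}
The leading operator is $\cD_0b=e^{\Omega}\,b\circ Y_0$, where
\[
\Omega=-\tfrac12\log\Delta+\tfrac s4\bigl(W^4-(\kappa+1)W^6\bigr).
\]
Furthermore, $G\,\widehat{\cD b}=M_\lambda(G^q\widehat b)$ in $\mathbb{C}[x^2][[t]]$.
\end{lemma}

\begin{proof}
Put $X=\sqrt t\,x$ and $Y=\sqrt t\,y$. Then $K_\lambda(x,y)G(y)^q$ is the product of $(2\pi\sigma^2)^{-1/2}e^{\Psi(X,Y)/t}$ and the factor $K_\lambda/K_{\lambda_0}$, which is holomorphic in $(t,s,X,Y)$. At $t=0$ and $Y=Y_0(X)$, the logarithm of this factor is
\[
\frac{s\lambda_0}{4}\Bigl(\frac{X(Y-\lambda_0X)}{\sigma^2}-\frac{\lambda_0(Y-\lambda_0X)^2}{\sigma^4}\Bigr)=\frac s4\,(XW^3-W^6).
\]
We define $\cD$ by substituting $Y=Y_0(X)+\sqrt t\,\zeta$, expanding in $\sqrt t$, and integrating each term against $e^{-\Delta\zeta^2/2\sigma^2}d\zeta$. The odd powers of $\sqrt t$ drop out. By Lemma \ref{classical}, the coefficients belong to $\cO$, and $\cD_0$ is as stated.

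To prove (\ref{step}), we use the real variables $\xi=\sqrt{|t|}\,x$ and $\eta=\sqrt{|t|}\,y$. The phase becomes $\Psi_\theta/|t|$, where
\[
\Psi_\theta(\xi,\eta)=qU_\theta(\eta)-\frac{(\eta-\lambda_0\xi)^2}{2\sigma^2},\qquad U_\theta(\eta)=e^{-i\theta}U(e^{i\theta/2}\eta).
\]
By positivity of the coefficients, $\re U_\theta(\eta)\leq U(\eta)-\frac14(1-\cos\theta)\eta^4$. Thus, on $Q\cap\operatorname{supp}\vartheta$,
\begin{equation}\label{phase}
\re\Psi_\theta(\xi,\eta)\leq U(\xi)-c(\eta-Y_0(\xi))^2-c(1-\cos\theta)\eta^4.
\end{equation}
By compactness, it is enough to prove (\ref{step}) for $(\theta,\xi)$ near a given point $(\theta_0,\xi_0)$.

If $e^{i\theta_0}\neq1$ and $\xi_0\neq0$, then (\ref{phase}) and the bound for $\re U_\theta$ show that the two main terms of (\ref{step}) are both $O(e^{-c/|t|}F)$.

In the remaining cases, $\Psi_{\theta_0}(\xi_0,\cdot)$ has the real critical point $\eta_0=Y_0(\xi_0)$. Take a small interval $I$ centered at $\eta_0$, on which $\vartheta=1$. For $(\theta,\xi)$ close enough to $(\theta_0,\xi_0)$, the complement of $I$ contributes $O(e^{-c/|t|}F)$ by (\ref{phase}). We replace $I$ by a horizontal segment through the nearby critical point $e^{-i\theta/2}Y_0(e^{i\theta/2}\xi)$, together with two short vertical segments. By (\ref{phase}) and continuity, the vertical segments contribute $O(e^{-c/|t|}F)$. On the horizontal segment $\re\partial_\eta^2\Psi_\theta\leq-c$. Laplace's method then gives the expansion defined above, with remainder $O(|t|^N|G|)$. This proves (\ref{step}).

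Finally, fix $x$ and let $r\to\infty$. By (\ref{kernel}), the region $|y|>r^{1/5}$ contributes less than any power of $t$. In the remaining region $\vartheta_r=1$, and we may expand the integrand in powers of $t$. Comparing the result with (\ref{step}) gives the last assertion.
\end{proof}

\subsection{Computation of the semiclassical series}

Except in the first part of the next proof, from now on we take
\[
\e=-9(q-1)\,t,
\]
and we regard $f$ and the $\Lambda_j$ as series in $t$.

\begin{proposition}\label{wkb}
(i) We have $f=G\widehat a$ for some $a\in\cA$ satisfying $a=\cD(a^q)$. The function $a_0$ has no zeros and is positive on the real axis.

\noindent(ii) Put $\cP h=a^{-1}\cD(a^qh)$. For each $j\geq0$, there is $\varphi_j=W^{2j}+O(t)$ in $\cA$ such that
\[
q\cP\varphi_j=\Lambda_j\varphi_j,\qquad\widehat\varphi_j=t^j\bigl(H_{2j}+O(t)\bigr).
\]

\noindent(iii) For each $j\geq1$, there is $\chi_j\in t^{-1}\cA$ such that $(1-q\cP)\chi_j=q\cP(\varphi_j^2)$. It satisfies
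\[
\chi_1=\frac{W^4+O(t)}{\e},\qquad\chi_j=\frac{W^{4j}}{q^{j-1}-1}+O(t)\quad\text{for }j\geq2.
\]
\end{proposition}

\begin{proof}
(i) We first solve $a=\cD(a^q)$, treating $s=\sum s_it^i$ as an unknown. With $a_0=e^\alpha$, the equation of order zero is $\alpha-q\,\alpha\circ Y_0=\Omega$. Since $[W^4]\Omega=\frac14(9(q-1)+s_0)$, Lemma \ref{classical}(iv) gives a real solution for $s_0=-9(q-1)$. It has $\alpha(0)=0$. With $a_i=a_0h_i$, the equation of order $i\geq1$ prescribes
\[
h_i-q\,h_i\circ Y_0-\tfrac14s_i\bigl(W^4-(\kappa+1)W^6\bigr)
\]
in terms of the preceding orders. By the same lemma, it is solvable for one value of $s_i$.

By Lemma \ref{laplace}, $G\widehat a$ is a fixed point for $\e=ts(t)$. Its term of first order is not zero, so it is the series $f$ of Lemma \ref{formal}. It remains to pass to the variable $t'=\e/s_0$. We have $t=t'\ell^2$, where $\ell=1+O(t')$ is a real series. If $X'=\sqrt{t'}\,x$, then Taylor's formula in $\ell-1$ shows that the series $a_i(\ell X')$ and $(\ell^{-2}U(\ell X')-U(X'))/t'$ belong to $\cO[[t']]$ and are real. Hence $f$ has the stated form in the variable $t'$. The equation $a=\cD(a^q)$, now with $s=s_0$, follows from Lemma \ref{laplace} and the injectivity of $b\mapsto\widehat b$.

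(ii) At $t=0$ we have $\cP h=h\circ Y_0$. Lemma \ref{classical}(iv) thus allows us to construct an eigenvector $W^{2j}+O(t)$ and its eigenvalue order by order. Since
\begin{equation}\label{conj}
\widehat{\cP h}=f^{-1}M_\lambda(f^q\widehat h),
\end{equation}
the eigenvalue is $\Lambda_j$, and the first non-zero coefficient of $\widehat\varphi_j$ is a multiple of $H_{2j}$. The coefficient of $t^n$ in $\widehat\varphi_j$ has degree at most $2n$, and for $n=j$ it is monic of degree $2j$. This gives the assertion. We take $\varphi_0=1$.

(iii) By (\ref{conj}), $\cP$ is symmetric for the form $\langle g,h\rangle=\int\widehat g\,\widehat h\,f^{q+1}\rho\,dx$, which takes values in $\mathbb{C}[[t]]$. Thus the $\varphi_j$ are orthogonal. Put $\Pi h=\langle\varphi_2,h\rangle/\langle\varphi_2,\varphi_2\rangle$, so that $\Pi(q\cP h)=\Lambda_2\Pi h$.

Every $h\in\cA$ can be written as $d_0+d_1\varphi_1+d_2\varphi_2+\widetilde h$, where $d_i\in\mathbb{C}[[t]]$ and all the coefficients of $\widetilde h$ vanish to order $6$ at $X=0$. Then $\langle\varphi_2,\widetilde h\rangle=O(t^5)$, while $\langle\varphi_2,\varphi_2\rangle=24t^4+O(t^5)$. Hence $\Pi h\in\mathbb{C}[[t]]$, and its constant term is $[W^4]h_0$. By Lemma \ref{classical}(iv), $1-q\cP$ can therefore be inverted order by order on $\ker\Pi$. We take
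\[
\chi_j=\frac{\Lambda_2\,\Pi(\varphi_j^2)}{1-\Lambda_2}\,\varphi_2+(1-q\cP)^{-1}q\cP\bigl(\varphi_j^2-\Pi(\varphi_j^2)\varphi_2\bigr).
\]
Recall that $1-\Lambda_2=\e+O(\e^2)$. For $j=1$ we have $\Pi(\varphi_1^2)=1+O(t)$, which gives the first formula. For $j\geq2$, (ii) gives $\Pi(\varphi_j^2)=O(t^{2j-2})$, so the first term is $O(t)$. The second term is $q^{1-j}(1-q^{1-j})^{-1}W^{4j}+O(t)$.
\end{proof}

\subsection{The truncated fixed point}

We fix $j\geq1$. For a large integer $N$, and for $i\in\{2,j\}$, we put
\[
u_N=Ga^{[N]},\qquad v_i=t^{-i}u_N\varphi_i^{[N]},\qquad Th=q\cK(u_N^{q-1}h).
\]
As $r\to\infty$, we have $F\to1$, $u_N\to1$ and $v_i\to H_{2i}$ locally uniformly. For large $r$, $|u_N|\leq CF$ with $C$ independent of $N$. By Proposition \ref{wkb}(ii), $|v_i|\leq C(1+|x|)^{2i}F$. Lemma \ref{laplace} and (\ref{kernel}) give
\begin{equation}\label{residual}
\cK(u_N^q)-u_N=O(|t|^NF),\qquad(T-\Lambda_i^{[N]})v_i=O(|t|^{N-i}F).
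\end{equation}
On the even continuous functions on $[-r,r]$, we use the norm and the bilinear form
\[
\|h\|=\sup_x\frac{|h(x)|}{(1+|x|^m)F(x)},\qquad(g,h)=\int_{-r}^rgh\,u_N^{q-1}\rho\,dx.
\]
The operator $T$ is compact, and it is symmetric for this form. By (\ref{tails}), $|(g,h)|\leq C\|g\|\|h\|$.

We now choose $m$. Take $\tau<\tau_1<1$. Since $|y|^m\leq(\tau_1|x|)^m+C_m|y-y_x|^m$, the bound (\ref{kernel}) gives $|Th|\leq(C\tau_1^m|x|^m+C_m')\|h\|F$, where $C$ depends on neither $m$ nor $N$. We fix $m\geq2j+4$ so large that
\begin{equation}\label{drift}
|Th(x)|\leq\bigl(\tfrac14\min\{1,q^{1-j/2}\}|x|^m+C_m'\bigr)\|h\|F(x).
\end{equation}
From now on, $N\geq m+4$.

\begin{lemma}\label{linear}
For large $r$, the operator $1-T$ has an inverse of norm $O(|t|^{-1})$, and the operator
\[
(h,z)\mapsto\bigl((\Lambda_j^{[N]}-T)h+zv_j,\ (v_j,h)\bigr),\qquad z\in\mathbb{C},
\]
has an inverse of norm $O(1)$.
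\end{lemma}

\begin{proof}
We first show that, for $i\in\{2,j\}$,
\begin{equation}\label{apriori}
\|h\|\leq C\bigl(\|(\Lambda_i^{[N]}-T)h\|+|(v_i,h)|\bigr).
\end{equation}
Otherwise there are admissible pairs with $r_n\to\infty$, and functions $h_n$ with $\|h_n\|=1$, for which both terms on the right tend to $0$. Passing to a subsequence, $h_n$ converges weak$^*$ on bounded intervals to an even function $h$ with $|h|\leq1+|x|^m$. By (\ref{kernel}), $Th_n\to qM_{\lambda_0}h$ locally uniformly. Hence $h_n\to h$ locally uniformly, and $qM_{\lambda_0}h=q^{1-i/2}h$. Thus $h$ is a multiple of $H_{2i}$. By (\ref{tails}), $\int H_{2i}h\rho=\lim(v_i,h_n)=0$, so $h=0$. On the other hand, (\ref{drift}) gives $|h_n|\leq(\frac12+o(1))(1+|x|^m)F$ outside a fixed bounded interval. This contradicts $\|h_n\|=1$.

By symmetry and (\ref{residual}),
\[
(v_2,(1-T)h)=(1-\Lambda_2^{[N]})(v_2,h)+O(|t|^{N-2}\|h\|).
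\]
Since $|1-\Lambda_2^{[N]}|$ is comparable to $|t|$, (\ref{apriori}) with $i=2$ yields $\|h\|\leq C|t|^{-1}\|(1-T)h\|$.

For the second operator, we pair its first component with $v_j$. The result is $z(v_j,v_j)+O(|t|^{N-j}\|h\|)$, and $(v_j,v_j)\to(2j)!$. This bounds $z$, and then (\ref{apriori}) bounds $h$. Both operators are Fredholm of index zero, so they are invertible.
\end{proof}

\begin{proposition}\label{exact}
There is $N_0$, depending only on $q$ and $j$, with the following property. Fix $N$ sufficiently large. For all admissible pairs there are even functions $u,v,\chi$ on $[-r,r]$ and a number $\Lambda=\Lambda(t,r)$ such that, with $T_uh=q\cK(u^{q-1}h)$,
\begin{equation}\label{system}
u=\cK(u^q),\qquad T_uv=\Lambda v,\qquad(1-T_u)\chi=q\cK(u^{q-2}v^2).
\end{equation}
In addition:

\noindent(i) $u-u_N$, $v-v_j$ and $\chi-t^{-2j-1}u_N(t\chi_j)^{[N]}$ are $O(|t|^{N-N_0}F)$;

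\noindent(ii) $\Lambda=\Lambda_j^{[N']}+O(|t|^{N'})$ for every $N'$;

\noindent(iii) $u$, $v$ and $\Lambda$ extend to solutions on a neighborhood of the set of admissible pairs, which are holomorphic in $t$ and smooth in $r$ and $x$.
\end{proposition}

\begin{proof}
Notice that $1+|x|^m\leq C|t|^{-m/2}$ on $[-r,r]$. Passing from the norm to a pointwise bound therefore costs only a fixed power of $|t|$.

Write $u=u_N+h$. The first equation becomes
\[
h=(1-T)^{-1}\bigl(\cK(u_N^q)-u_N+\mathcal{N}(h)\bigr),
\]
where $\mathcal{N}(h)$ collects the terms of degree at least $2$ in $h$. By (\ref{kernel}), on the ball $\|h\|\leq|t|^{m+2}$ the map $\mathcal{N}$ has Lipschitz constant $O(|t|^2)$. By Lemma \ref{linear} and (\ref{residual}), the right-hand side is a contraction of this ball. Its unique fixed point satisfies $\|h\|=O(|t|^{N-1})$. Consequently $\|T_u-T\|=O(|t|^{N-1-m/2})$, and Lemma \ref{linear} also holds with $T_u$ in place of $T$.

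Next write $v=v_j+h$ and $\Lambda=\Lambda_j^{[N]}+z$, with $(v_j,h)=0$. The second equation becomes
\[
(\Lambda_j^{[N]}-T_u)h+zv_j=(T_u-\Lambda_j^{[N]})v_j-zh.
\]
Lemma \ref{linear} and another contraction give a solution whose size is comparable at most to that of the first term on the right. The third equation is linear in $\chi$. By Proposition \ref{wkb}(iii) and Lemma \ref{laplace}, the approximation of $\chi$ stated in (i) solves it up to $|t|^NF$ times a fixed power of $|t|^{-1}$. This proves (i).

For $N'>N$, the fixed point built from $u_{N'}$ lies in the ball considered above when $r$ is large, so it equals $u$. Let $v'$ be the function $v_j$ built with $N'$. Then $\|(T_u-\Lambda_j^{[N']})v'\|=O(|t|^{N'-N_0})$. We pair this function with $v$, using the weight $u^{q-1}\rho$, for which $T_u$ is symmetric. The pairing of $v$ and $v'$ tends to $(2j)!$, so $\Lambda-\Lambda_j^{[N']}=O(|t|^{N'-N_0})$. Since $N'$ is arbitrary, (ii) follows.

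Finally, substitute $x=r\xi$. The cutoff becomes independent of $r$. The equations for $u$, $v$, $\Lambda$, together with the normalization of $v$, become polynomial equations in a fixed space of functions on $[-1,1]$. Their coefficients are holomorphic in $(t,r)$, and their linearization is invertible. The solutions just constructed depend continuously on the admissible pair, so the implicit function theorem extends them to a neighborhood. Smoothness in $x$ follows from (\ref{system}), whose integrals also define $u$ and $v$ for $|x|>r$.
\end{proof}

\subsection{Computation of $\partial_r\Lambda$}

We put $b_1=3$ and $b_j=2j$ for $j\geq2$. We define
\begin{equation}\label{beta}
\beta_1=-\frac{a_0^{q+1}W^4}{18q},\qquad\beta_j=\frac{q^j-1}{q^j-q}\cdot\frac{a_0^{q+1}W^{4j}}{(2j)!}\quad\text{for }j\geq2.
\end{equation}

\begin{proposition}\label{derivative}
For admissible pairs, and with $X=\sqrt t\,r$,
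\[
\frac{\partial_r\Lambda}{\Lambda}=\sqrt{\frac2\pi}\;t^{-b_j}e^{-\Phi(X)/t}\bigl(\beta_j(X)+O(|t|)\bigr)+O\bigl(|t|^{2-b_j}e^{-S/|t|}\bigr).
\]
\end{proposition}

\begin{proof}
A dot denotes $\partial_r$ at fixed $t$ and $x$. All the integrals are taken over $[-r,r]$. Let $\mathsf{k}(x,y)=\rho(x)K_\lambda(x,y)\vartheta_r(x,y)$, which is symmetric. The derivative $\dot\cK$ has one term coming from $\dot{\mathsf{k}}$ and another coming from the end points. For even $g$ and $h$, symmetry gives
\begin{equation}\label{dotK}
\int g\,(\dot\cK h)\,\rho=2\rho(r)h(r)\,(\cK g)(r)+\iint\dot{\mathsf{k}}(x,y)g(x)h(y).
\end{equation}
On the support of $\dot{\mathsf{k}}$, Lemma \ref{cutoff}(iii) implies that $|\dot{\mathsf{k}}(x,y)|F(x)^qF(y)^q\leq Ce^{-(S+c)/|t|}$. Thus the double integral is $O(e^{-(S+c)/|t|})$, with a smaller $c$, whenever $g$ and $h$ are bounded by $F^q$ times a power of $r$. We write $\equiv$ for equality up to errors of this size.

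Differentiating (\ref{system}), we get $(1-T_u)\dot u=\dot\cK(u^q)$ and
\[
\dot\Lambda v+(\Lambda-T_u)\dot v=q(q-1)\cK(u^{q-2}v\dot u)+q\dot\cK(u^{q-1}v).
\]
We multiply by $u^{q-1}v\rho$ and integrate. Using $q\cK(u^{q-1}v)=\Lambda v$ and (\ref{dotK}), we obtain
\begin{equation}\label{first}
\frac{\dot\Lambda}{\Lambda}\int u^{q-1}v^2\rho\equiv(q-1)\int u^{q-2}v^2\dot u\,\rho+2\rho(r)u(r)^{q-1}v(r)^2.
\end{equation}
To eliminate $\dot u$, put $g=u^{q-2}v^2+u^{q-1}\chi$. The last equation of (\ref{system}) says that $q\cK g=\chi$. Therefore
\begin{equation}\label{second}
\int u^{q-2}v^2\dot u\,\rho=\int g\,\bigl((1-T_u)\dot u\bigr)\rho=\int g\,\dot\cK(u^q)\,\rho\equiv\frac2q\,\rho(r)u(r)^q\chi(r).
\end{equation}
Combining (\ref{first}) and (\ref{second}),
\begin{equation}\label{boundary}
\frac{\dot\Lambda}{\Lambda}\int u^{q-1}v^2\rho\equiv2\rho(r)\Bigl(u^{q-1}v^2+\frac{q-1}{q}\,u^q\chi\Bigr)(r).
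\end{equation}

The integral on the left is $(2j)!+O(|t|)$. Indeed, by (\ref{tails}) we may restrict it to $|x|\leq r^{1/5}$, and then expand in $t$ using Propositions \ref{wkb}(ii) and \ref{exact}(i).

On the right we insert the approximations of Proposition \ref{exact}(i). Up to an error $O(|t|^{2-b_j}F(r)^{q+1})$, if $N$ is large enough, the expression in parentheses is $t^{-2j}G(r)^{q+1}$ times a truncation of the series
\[
a^{q+1}\Bigl(\varphi_j^2+\frac{q-1}{q}\,\chi_j\Bigr),
\]
evaluated at $X$. By Proposition \ref{wkb}(iii), the leading term of this series is $(2j)!\,t^{2j-b_j}\beta_j$. To conclude, we notice that
\[
\rho(r)G(r)^{q+1}=\frac{e^{-\Phi(X)/t}}{\sqrt{2\pi}},\qquad\rho(r)F(r)^{q+1}=\frac{e^{-S/|t|}}{\sqrt{2\pi}}.\qedhere
\]
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $q\geq2$ and $j\geq1$ be integers. Put $b_1=3$, $b_j=2j$ for $j\geq2$, and
\[
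A=\frac{9(q^2-1)}{4(q+\sqrt q+1)^2}.
\]
Let $\Theta(\e,\Lambda)$ be holomorphic near $(0,q^{1-j/2})$, and assume that the value $c_\Theta$ of $\Lambda\,\partial_\Lambda\Theta$ at this point is not zero. Write $\Theta(\e,\Lambda_j(\e))=\sum_k\Theta_k\e^k$. Then, as $k\to\infty$,
\[
\Theta_k=c_\Theta\,C_j\,(-1)^kA^{-k}\,\Gamma(k+b_j)\bigl(1+O(1/k)\bigr),\qquad C_j=\frac{\beta_j(X_*)}{\pi\sqrt D\,S^{b_j}},
\]
with the notation of (\ref{constants}) and (\ref{beta}). We have $C_1<0$, and $C_j>0$ for $j\geq2$. In particular, the series has radius of convergence zero.
\end{theorem}

\begin{proof}
The signs follow from $a_0(X_*)>0$. Let $g_k=(-9(q-1))^k\Theta_k$ be the coefficient of $t^k$. For $r\geq r_0$, with $r_0$ large and independent of $k$, we put
\[
g_k(r)=\frac1{2\pi i}\oint_{|t|=X_*^2/r^2}\Theta\bigl(\e,\Lambda(t,r)\bigr)\,\frac{dt}{t^{k+1}}.
\]
Then $g_k(r_0)=O(C^k)$. By Proposition \ref{exact}(ii), $g_k(r)\to g_k$ as $r\to\infty$. By Proposition \ref{exact}(iii) and Cauchy's theorem, the contour can be kept fixed when we differentiate in $r$. Hence
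\begin{equation}\label{double}
g_k=O(C^k)+\int_{r_0}^\infty\frac1{2\pi}\int_{-\pi}^\pi\bigl(c_\Theta+O(|t|)\bigr)\frac{\partial_r\Lambda}{\Lambda}\,t^{-k}\,d\theta\,dr,
\end{equation}
where $t=X^2/r^2$ and $X^2=X_*^2e^{i\theta}$.

We insert Proposition \ref{derivative}, and put $n=k+b_j$. By (\ref{circle}),
\[
|e^{-\Phi(X)/t}|\leq e^{-(S+c\theta^2)/|t|}.
\]
After integration in $\theta$, all the error terms are therefore $O(|t|^{3/2-n}e^{-S/|t|})$. Their integral in $r$ is $O(\Gamma(n-1)S^{-n})$.

In the main term, we extend the integration to $0<r<\infty$, at a cost $O(C^k)$. Since $\re(\Phi/X^2)>0$,
\[
\int_0^\infty\Bigl(\frac{r^2}{X^2}\Bigr)^ne^{-r^2\Phi/X^2}dr=\frac12\,\Gamma\bigl(n+\tfrac12\bigr)\,\Phi^{-n}\Bigl(\frac{X^2}{\Phi}\Bigr)^{1/2}.
\]
The main term of (\ref{double}) is thus
\[
c_\Theta\,\frac{\Gamma(n+\frac12)}{(2\pi)^{3/2}}\int_{-\pi}^\pi\beta_j(X)\Bigl(\frac{X^2}{\Phi(X)}\Bigr)^{1/2}\Phi(X)^{-n}\,d\theta.
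\]
By Lemma \ref{classical}(iii), $|\Phi(X)|\geq S+c\theta^2$ and $\Phi(X)=S+\frac18DX_*^2\theta^2+O(\theta^3)$. Laplace's method shows that the last integral equals
\[
\beta_j(X_*)\,S^{-n}\sqrt{\frac{8\pi}{nD}}\,\bigl(1+O(1/n)\bigr).
\]
Since $\Gamma(n+\frac12)=\sqrt n\,\Gamma(n)(1+O(1/n))$, we conclude that
\[
g_k=c_\Theta\,\frac{\beta_j(X_*)}{\pi\sqrt D}\,\Gamma(n)\,S^{-n}\bigl(1+O(1/n)\bigr).
\]
The theorem follows, because $A=9(q-1)S$.
\end{proof}

\begin{corollary}
For every $q\geq2$, the $\e$-expansions $\nu=\sum\nu_k\e^k$ and $\omega=\sum\omega_k\e^k$ diverge. There are positive constants $C_\nu$ and $C_\omega$ such that
\[
\nu_k\sim C_\nu(-1)^kA^{-k}\,k^2\,k!,\qquad\omega_k\sim C_\omega(-1)^{k+1}A^{-k}\,k^3\,k!.
\]
Their Borel transforms have radius of convergence exactly $A$, and are singular at $-A$. For Dyson's model, $A=27/(4(3+\sqrt2)^2)=0.3464\ldots$
\end{corollary}

\begin{proof}
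Apply Theorem \ref{main} to $\Theta=\log q/(d\log\Lambda)$ with $j=1$, and to $\Theta=-d\log\Lambda/\log q$ with $j=2$. In both cases $c_\Theta<0$. The position of the singularity follows from Pringsheim's theorem.
\end{proof}

\begin{remark}
The only ingredient of $C_j$ that is not given in closed form is the number $a_0(X_*)$, which is the same for all $j$. It can be computed from $\log a_0=\sum_n\alpha_nW^{2n}$. Here $\alpha_n=[W^{2n}]\Omega/(1-q^{1-n/2})$ for $n\neq2$, and $\alpha_2$ is determined by the polynomial $f_2$ of Lemma \ref{formal}.
\end{remark}

\begin{remark}\label{check}
The following formal check is not used in the proof. The derivative $f'$ is an odd eigenfunction whose eigenvalue is exactly $1/\lambda$, so the expansion of this eigenvalue converges. If the computation of Proposition \ref{derivative} is repeated for it, the leading amplitude turns out to be proportional to
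\[
W^4\bigl((1+\lambda_0^2+\lambda_0^4)W^2-\lambda_0^4\bigr).
\]
This vanishes at $W=W_*$, as it must.
\end{remark}

\end{document}
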